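\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Linear hashing with $\ell_\infty$ guarantees and subquadratic seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniformly random linear map from $\F_2^n$ to $\F_2^t$ spreads any fixed set of keys about as evenly as a truly random function does. The known proofs of this fact use $t^{2-o(1)}$ random bits. We construct an explicit family of linear maps with the same guarantees and a seed of $O(t^{3/2}+\log n)$ bits. On every source of min-entropy $t+\log_2 t+O(1)$, most maps in the family give every output nearly the same probability. When $N=2^t$ keys are hashed into $N$ buckets, the expected maximum load is at most $(1+o(1))\ln N/\ln\ln N$.

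The construction composes a linearized polynomial with a thin random matrix. We also show that structured matrices and limited independence each fail on their own until the seed is nearly quadratic. In particular, there is one set of keys on which every Toeplitz matrix has load $N^{\Omega(1/\log\log N)}$. The main tool is a lemma, related to the fractional Kahn--Kalai theorem, that transfers arbitrary local properties of random linear maps to pseudorandom ones.
\end{abstract}

\section{Introduction}

Suppose that we want to distribute an unknown set $S\subset\F_2^n$ among $2^t$ buckets using a linear map $L:\F_2^n\to\F_2^t$. Write $U_S$ for a uniform element of $S$. The Leftover Hash Lemma \cite{ILL} says that $L(U_S)$ is typically close to uniform in $\ell_1$, so that most buckets get their fair share. Dhar and Dvir \cite{DD} proved that, for a slightly larger $S$, \emph{every} bucket gets its fair share. The following quantitative form is due to Lund. Throughout, $\log$ is in base two.

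\begin{theorem}[\cite{DD,Lund}]\label{thm-known}
There is a constant $C$ such that, if $\tau,\delta\in(0,1)$ and $|S|\ge Ct2^t/(\tau^2\delta)$, then a $(1-\delta)$-fraction of all linear maps $L:\F_2^n\to\F_2^t$ satisfy
$$\big|\Pr[L(U_S)=y]-2^{-t}\big|\le\tau 2^{-t}\qquad\text{for all }y\in\F_2^t.$$
\end{theorem}

For smaller sets, Jaber, Kumar and Zuckerman \cite{JKZ} showed that the largest bucket of a random linear map has the same expected size, up to a constant factor, as that of a random function. This answered a question of Alon et al.\ \cite{ADMPT}.

These theorems lack one of the most useful features of the Leftover Hash Lemma. That lemma holds for every universal family, so a random Toeplitz matrix can be used, and it takes only $n+t-1$ bits to describe. The $\ell_\infty$ results are known only for uniformly random matrices, over $\F_2$ or over a small extension field. Even when $n=O(t)$ these take $t^{2-o(1)}$ bits. Our main theorem gives a polynomial saving at no cost in the entropy loss.

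\begin{theorem}[Main theorem (informal)]\label{thm-informal}
There is an explicit family of linear maps $\F_2^n\to\F_2^t$, with a seed of $O(t^{3/2}+\log n)$ bits, that satisfies Theorem~\ref{thm-known} for all $\tau,\delta\ge2^{-\sqrt t}$. It does so for arbitrary sources of the corresponding min-entropy. Such a family also attains the expected maximum load of a truly random function.
\end{theorem}

For $N=2^t$ buckets and a universe of size $N^{O(1)}$, a map in the family is stored in $O(\sqrt{\log N})$ words and evaluated with $O(\sqrt{\log N})$ operations on $O(\log N)$-bit field elements. For a random matrix both quantities are of order $\log N$. Taking $S$ to be a Hamming ball gives binary linear codes of length $n$, sampled with $O(n^{3/2})$ bits, in which every ball of the given radius contains close to the average number of codewords. The only requirement is that this average be at least a large constant times $n$.

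There are two standard ways to save randomness in a matrix. One can make it structured, as with Toeplitz matrices, or ask that it behave randomly only on a few linearly independent vectors at a time. We prove that neither structure of the Toeplitz kind nor limited independence alone gives a polynomial saving. What works is to use limited independence to hash into a range that is too large by $O(\sqrt t)$ bits, and then remove those bits with fresh randomness.

We do not reach the optimal seed length, which is $O(t+\log n)$. Finding an explicit family with that seed and optimal load is open even for nonlinear functions \cite{CRSW,MRRR}.

\paragraph{Paper organization:} Section~\ref{sec-formal} gives the construction, states the results and compares them with earlier work. Section~\ref{sec-connection} relates them to Kakeya sets and to thresholds, and fixes notation. Section~\ref{sec-overview} outlines the argument. The upper bounds are proved in Section~\ref{sec-proofs}, using a lemma whose proof is in Section~\ref{sec-transfer}. The lower bounds are proved in Section~\ref{sec-lower}.

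\section{Formal statement of our results}\label{sec-formal}

We identify $\F_{2^b}$ with $\F_2^b$ through a fixed basis. The construction uses three kinds of random $\F_2$-linear maps.

\begin{itemize}
\item $P_u:\F_2^n\to\F_2^u$. Let $b=u+\lceil\log n\rceil$ and choose $\alpha,\beta\in\F_{2^b}$ uniformly. Cut $x$ into blocks of $b$ bits, padding with zeros, and read them as the coefficients of a polynomial $f_x$ over $\F_{2^b}$. Output the first $u$ bits of $\beta f_x(\alpha)$.
\item $G_{r,m}:\F_2^u\to\F_2^m$, for $m\le u$. Choose $a_0,\dots,a_{r-1}\in\F_{2^u}$ uniformly. Output the first $m$ bits of $\sum_{i<r}a_ix^{2^i}$.
\item $M_k:\F_2^t\times\F_2^k\to\F_2^t$. Choose a $t\times k$ matrix $B$ uniformly, and put $M_k(z,c)=z+Bc$.
\end{itemize}

\begin{definition}\label{def-family}
For an integer $s\ge\max(\sqrt t,8)$ let $m=t+12s$. The family $\cH(n,t,s)$ is the distribution of
$$L=M_{12s}\circ G_{s,m}\circ P_{4m},$$
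where the three maps are independent. Its seed has $O(s(t+s)+\log n)$ bits.
\end{definition}

Recall that $X$ has min-entropy at least $h$ if each of its values has probability at most $2^{-h}$.

\begin{theorem}\label{thm-main}
Let $\tau,\delta\in(0,1]$, let $h=\log(t/(\tau^2\delta))+8$, and let $s\ge\max(\sqrt t,h)$ be an integer. Let $X$ be a random variable on $\F_2^n$ with min-entropy at least $t+h$. With probability at least $1-\delta$ over $L\sim\cH(n,t,s)$,
$$\big|\Pr[L(X)=y]-2^{-t}\big|\le\tau2^{-t}\qquad\text{for all }y\in\F_2^t.$$
\end{theorem}

For $\tau,\delta\ge2^{-\sqrt t}$ one can take $s=O(\sqrt t)$, which gives the seed length in Theorem~\ref{thm-informal}. The next theorem covers sets that are too small for two-sided bounds.

\begin{theorem}\label{thm-load}
Let $L\sim\cH(n,t,\lceil\sqrt t\rceil+8)$ and $N=2^t$. For every $S\subset\F_2^n$ of size $\mu N$ with $\mu\ge1$,
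$$\E\max_y|S\cap L^{-1}(y)|=O\left(\mu+\frac{t}{\log(2+t/\mu)}\right).$$
When $\mu=1$, the expectation is at most $(1+o(1))\ln N/\ln\ln N$, uniformly in $n$ and $S$.
\end{theorem}

The difficulty lies entirely in the heavy buckets. If only light buckets must be excluded, a nearly linear seed suffices.

\begin{theorem}\label{thm-lowerhalf}
Let $\tau,\delta\in(0,1]$ and $k=\lceil\log(5t/(\tau^2\delta))\rceil$. Let $L=M_k\circ P_{t+k}$, whose seed has $O(kt+\log n)$ bits. If $X$ has min-entropy at least $t+k$, then with probability at least $1-\delta$ we have $\Pr[L(X)=y]\ge(1-\tau)2^{-t}$ for all $y$.
\end{theorem}

\paragraph{Lower bounds:} Identify $\F_2^n$ with the polynomials in $\F_2[T]$ of degree less than $n$. The \emph{displacement rank} of $L:\F_2^n\to\F_2^t$ is the minimum, over linear maps $Z:\F_2^t\to\F_2^t$, of the rank of $x\mapsto L(Tx)-Z(L(x))$ on polynomials of degree less than $n-1$.

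Toeplitz and Hankel matrices have displacement rank at most one. So do reduction modulo a polynomial and truncated multiplication in $\F_{2^n}$ in a polynomial basis. Stacking $r$ such maps gives displacement rank at most $r$, and composing with $M_k$ adds at most $k$.

\begin{theorem}\label{thm-toeplitz}
Let $t\ge2$, $r\ge1$, $n\ge2t$ and $\kappa=\lfloor t/(4(r+3)\log t)\rfloor$. There is a set $S\subset\F_2^n$ of size $2^t$ such that \emph{every} linear map $\F_2^n\to\F_2^t$ of displacement rank at most $r$ sends at least $2^\kappa-1$ points of $S$ to one bucket.
\end{theorem}

So load $t^{O(1)}$ requires displacement rank $\Omega(t/\log^2t)$. The second lower bound concerns limited independence, which we formalize as follows.

\begin{definition}\label{def-universal}
A random linear map $G:\F_q^n\to\F_q^m$ is \emph{$r$-universal} if every subspace $U$ of dimension at most $r$ satisfies $\Pr[U\subset\ker G]\le2q^{-m\dim U}$.
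\end{definition}

\begin{theorem}\label{thm-blackbox}
Let $r\ge1$, $k\ge0$ and $\ell\ge2$ be integers with $(r+1)(k+\log\ell+1)\le t$, and let $N=2^t$. There are an $r$-universal $G:\F_2^N\to\F_2^{t+k}$ and a set $S$ of size $N$ such that $G$ always sends at least $\ell$ points of $S$ to one bucket.
\end{theorem}

\subsection{Some comments}

\paragraph{Tightness of our results:} For constant $\tau,\delta<1$, the entropy loss $\log t+O(1)$ is optimal for any family of linear maps \cite{ADMPT,Lund}. The loads in Theorem~\ref{thm-load} match those of a truly random function \cite{RS}.

The only property of $G_{s,m}$ that our proofs use is that it is $s$-universal. By Theorem~\ref{thm-blackbox}, an arbitrary $r$-universal map followed by $M_k$ can guarantee load $t^{O(1)}$ only if $r(k+\log t)=\Omega(t)$. The two maps cost about $rt$ and $kt$ bits. Hence the exponent $3/2$ is the best that such an analysis can give.

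\paragraph{Prior results on linear hash functions:} The maximum load of a uniformly random linear map is studied in \cite{ADMPT,JKZ,Bsh}, and two-sided bounds are proved in \cite{DD,JKZ,DLMNRR,Lund}. Pseudorandom linear codes are known to match random linear codes for list decoding \cite{MRRSW,GM,MRSY}. In particular, Mosheiff, Resch, Shang and Yuan \cite{MRSY} use linearized polynomials for this purpose. Those results use the symmetry of Hamming balls and work at a constant gap from capacity. In our terms, such a gap is a loss of $\Omega(n)$ bits.

\paragraph{Other families of hash functions:} Without linearity, the optimal load is attained with $O(t\log t)$ bits when $n=O(t)$ \cite{CRSW,MRRR}. This is shorter than our seed. The point of our result is to keep linearity, which is what turns a hash function into a linear code and makes the hash of a sum computable from the hashes of its terms. We leave open whether explicit linear maps can do with $t^{1+o(1)}$ bits.

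\section{Connection to prior work on Kakeya sets and thresholds}\label{sec-connection}

The buckets of a linear map are the shifts of its kernel. A set that has a heavy bucket under every map in a family is therefore a Furstenberg set for the directions in that family: it has a large intersection with some shift of each of them. This is the viewpoint of \cite{DD}. In that language, Theorem~\ref{thm-main} is a two-sided Kakeya bound for an explicit collection of $2^{O(t^{3/2})}$ directions, when $n=O(t)$.

The earlier arguments need all directions. The proof in \cite{DD} passes from a kernel to a random subspace of it and then to a random superspace. The proof in \cite{JKZ} builds the whole kernel from independent uniform vectors.

With fewer directions the bound can be false. For the family $((ax+b)\bmod p)\bmod N$, Zamir \cite{Zam} and Bakshi et al.\ \cite{BCKKW} proved a load of $N^{\Omega(1/\log\log N)}$. This can be derived from the arithmetic Kakeya sets of Green and Ruzsa \cite{GR}. Theorem~\ref{thm-toeplitz} adapts that idea to $\F_2[T]$.

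A heavy bucket is witnessed by a subspace of the kernel, namely the span of the differences of its points. This brings us to a second line of work. The framework of local properties \cite{MRRSW,GM,LMS} transfers statements about low-dimensional witnesses from random linear codes to other ensembles. It sorts the witnesses into a small number of types defined coordinate by coordinate. An arbitrary set $S$ offers no such types.

We replace them with the idea behind the fractional Kahn--Kalai theorem \cite{ALWZ,FKNP}: a sufficiently spread-out distribution on witnesses forces a truly random object to contain one. See \cite{MNSZ} for the second moment form of that idea.

\paragraph{Notation:} It is convenient to hash weights. For $w:\F_2^n\to\R_{\ge0}$ and a linear map $L$, put
$$(Lw)(y)=\sum_{x:\,L(x)=y}w(x).$$
The \emph{mass} of $w$ is $\sum_xw(x)$, and $Lw$ has the same mass. The maximum load of $L$ on a set $S$ is $\|L\one_S\|_\infty$.

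\section{Proof Overview}\label{sec-overview}

Let $|S|\approx2^t$ and $s\approx\sqrt t$. The map $P$ only shrinks the universe, so we ignore it here. The proof combines three statements.

\begin{itemize}
\item (Rare collisions) The $s$-universal map $G$ has $2^{\Omega(s)}$ times more buckets than keys. Counting affinely independent tuples shows that very few buckets receive more than one key.
\item (No heavy bucket) With high probability, every bucket of $G$ receives $O(s)$ keys.
\item (Merging) Given these two facts, the exponential moment of the loads is essentially what it would be if $G$ were injective. The $O(s)$ random columns of $M$ then produce loads that obey Poisson-type tail bounds.
\end{itemize}

The second statement is the crux. A bucket with $\ell$ points may span only $\log\ell$ dimensions. Counting independent tuples, as in \cite{ZP}, therefore gives only $\ell\le2^{O(s)}$, which is useless in an exponential moment. For a uniformly random matrix the true bound is $O(t/s)=O(s)$, but its proof exposes the entire kernel. We use that bound as a black box and move it to $G$ with the following lemma.

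\begin{lemma}[Transfer lemma]\label{lem-transfer}
Let $\cB$ be any collection of subspaces of $\F_q^n$ of dimension at most $r$. Call a linear map \emph{bad} if its kernel contains a member of $\cB$. Suppose that a uniformly random linear map $\F_q^n\to\F_q^m$ is bad with probability at most $1/2$. Then, for every integer $j\ge1$, every $r$-universal map $\F_q^n\to\F_q^{m+r+j}$ is bad with probability at most $4q^{-j}$.
\end{lemma}

The lemma assumes no symmetry, and its loss of $r+j$ dimensions does not depend on $n$.

It also explains the exponent. With $s$ spare output bits the relevant witnesses have dimension about $t/s$, so $G$ costs $t\cdot t/s$ bits. Removing the spare bits costs another $ts$. The two costs balance at $s=\sqrt t$.

\section{Proof of Theorems~\ref{thm-main}, \ref{thm-load} and \ref{thm-lowerhalf}}\label{sec-proofs}

\begin{claim}\label{cla-universal}
$P_u$ is $1$-universal and $G_{r,m}$ is $r$-universal.
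\end{claim}
\begin{proof}
For $x\ne0$, the polynomial $f_x$ is nonzero and has degree less than $n$. So $f_x(\alpha)=0$ with probability at most $n2^{-b}\le2^{-u}$. Otherwise $P_u(x)$ is uniform over the choice of $\beta$.

Now let $x_1,\dots,x_d\in\F_{2^u}$ be independent over $\F_2$, with $d\le r$. A nonzero polynomial $\sum_{i<d}a_ix^{2^i}$ is additive and has at most $2^{d-1}$ roots, so it cannot vanish on all of them. Thus the $d\times d$ matrix $(x_l^{2^i})$ is invertible. It follows that $G_{r,m}(x_1),\dots,G_{r,m}(x_d)$ are independent and uniform.
\end{proof}

\subsection{Merging buckets}

For $f:\F_2^t\to\R$ and $\lambda\in\R$, let
$$\Gamma_\lambda(f)=\ln\E_ze^{\lambda f(z)},$$
where $z$ is uniform in $\F_2^t$. Keeping a single term of the average gives
\begin{equation}\label{eq-point}
\lambda f(z)\le t\ln2+\Gamma_\lambda(f)\qquad\text{for all }z.
\end{equation}
The next lemma is a version of the exponential potential argument of \cite{GHSZ,LW,JKZ}. We take logarithms and allow an arbitrary initial weight.

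\begin{lemma}\label{lem-merge}
For every $W:\F_2^t\times\F_2^k\to\R_{\ge0}$ and every $\lambda\in\R$,
$$\E\,\Gamma_\lambda(M_kW)\le2^{-t}\sum_y\big(e^{\lambda W(y)}-1\big).$$
\end{lemma}
\begin{proof}
If $z$ and $v$ are independent and uniform, then so are $z$ and $z+v$. By concavity of the logarithm, any two functions $f,g$ therefore satisfy
$$\E_v\,\Gamma_\lambda\big(f+g(\cdot+v)\big)\le\Gamma_\lambda(f)+\Gamma_\lambda(g).$$
We have $(M_kW)(z)=\sum_cW(z+Bc,c)$. Splitting on the last coordinate of $c$ writes this as $f(z)+g(z+v)$. Here $v$ is the last column of $B$, and $f,g$ are sums of the same form that depend only on the other columns. Induction on $k$ gives
$$\E\,\Gamma_\lambda(M_kW)\le\sum_c\Gamma_\lambda\big(W(\cdot,c)\big).$$
Now apply $\ln x\le x-1$ to each term.
\end{proof}

We will also use a centered form. Let $W$ have mass $\mu2^t$, and put
$$\Psi_\lambda=\Gamma_\lambda(M_kW)-\lambda\mu,\qquad\psi(x)=e^x-1-x.$$
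Jensen's inequality gives $\Psi_\lambda\ge0$. By Lemma~\ref{lem-merge} and \eqref{eq-point},
\begin{equation}\label{eq-centered}
\E\,\Psi_\lambda\le2^{-t}\sum_y\psi(\lambda W(y)),\qquad
\lambda\big((M_kW)(z)-\mu\big)\le t\ln2+\Psi_\lambda\quad\text{for all }z.
\end{equation}

\subsection{The buckets of an $r$-universal map}

\begin{lemma}\label{lem-sparse}
Let $G:\F_2^n\to\F_2^m$ be $r$-universal. Let $a,j\ge1$ be integers with $ra\ge2(m+2)$. If $|S|\le2^{m-r-j-a}$, then
$$\Pr\big[\|G\one_S\|_\infty\ge r\big]\le4\cdot2^{-j}.$$
\end{lemma}
\begin{proof}
Assume that $S$ is nonempty. Put $m_0=m-r-j$, so that $m_0\ge a$, and let $R:\F_2^n\to\F_2^{m_0}$ be a uniformly random linear map.

Apply Lemma~\ref{lem-merge} with $m_0$ in place of $t$, with $k=n$, and with $W$ the indicator of $\{0\}\times S$. Then $M_kW$ is distributed as $R\one_S$. For $\lambda=a\ln2$ the bound in the lemma is at most $2^{-m_0}|S|2^a\le1$. So \eqref{eq-point} gives
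$$\E\|R\one_S\|_\infty\le\frac{m_0\ln2+1}{a\ln2}\le\frac{m+2}{a}\le\frac r2.$$
Hence $R$ has a bucket with at least $r$ points with probability at most $1/2$.

Let $\cB$ consist of the spans of $\{x_2-x_1,\dots,x_r-x_1\}$, over all distinct $x_1,\dots,x_r\in S$. A linear map has a bucket with at least $r$ points exactly when its kernel contains a member of $\cB$. The conclusion follows from Lemma~\ref{lem-transfer}.
\end{proof}

The next lemma counts the buckets of a given weight.

\begin{lemma}\label{lem-tuples}
Let $G:\F_2^n\to\F_2^m$ be $r$-universal, let $w:\F_2^n\to[0,1]$ have mass $K$, and let $W=Gw$. For every integer $1\le d\le r$,
$$\E\sum_{y:\,W(y)\ge2^d}W(y)^{d+1}\le8K\left(\frac K{2^m}\right)^d.$$
\end{lemma}
\begin{proof}
Consider the affinely independent tuples $(x_0,\dots,x_d)$ that lie in a single bucket, and give each one the weight $\prod_iw(x_i)$. By $r$-universality their expected total weight is at most $2K^{d+1}2^{-md}$.

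The affine span of $x_0,\dots,x_{i-1}$ has $2^{i-1}$ points, and hence weight at most $2^{i-1}$. So a bucket of weight $V\ge2^d$ contributes at least
$$V\prod_{i=1}^d(V-2^{i-1})\ge V^{d+1}\prod_{i\ge1}(1-2^{-i})\ge V^{d+1}/4.\qedhere$$
\end{proof}

From now on $s\ge\max(\sqrt t,8)$ and $m=t+12s$. Let $w$ have mass $K$ and write $W=Gw$. We say that $G$ is \emph{good} for $w$ if
\begin{equation}\label{eq-good}
\sum_{y:\,W(y)\ge2}s^{2W(y)}\le2^{-s}K.
\end{equation}

\begin{lemma}\label{lem-good}
Let $G$ be an $s$-universal map into $\F_2^m$. Let $w$ take values in $[0,1]$ and have mass $0<K\le2^{t+s}$. Then
$$\Pr[G\text{ is not good}]\le17\cdot2^{-2s},\qquad
\E\big[\|W\|_\infty\cdot\one_{G\text{ is not good}}\big]\le18\cdot2^{-s}.$$
\end{lemma}
\begin{proof}
We first bound the heaviest bucket. Apply Lemma~\ref{lem-sparse} with $r=s$, $a=6s$ and $j=4s-2$. This is allowed because $6s^2\ge2(s^2+12s+2)\ge2(m+2)$. It shows that every set $S$ with $|S|\le2^{t+s+2}$ has a bucket with at least $s$ points with probability at most $16\cdot2^{-4s}$.

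Now form a random set $S$, independently of $G$, by including each $x$ independently with probability $w(x)$. Fix a $G$ that has a bucket of weight $V\ge2s$. By Chebyshev's inequality, that bucket has fewer than $s$ points of $S$ with probability at most $4/V\le1/4$. By Markov's inequality, $|S|>2^{t+s+2}$ with probability at most $1/4$. So with probability at least $1/2$ neither happens. Averaging over $G$ gives
\begin{equation}\label{eq-max}
\Pr\big[\|W\|_\infty\ge2s\big]\le32\cdot2^{-4s}\le2^{-2s}.
\end{equation}

Next consider a bucket with $2\le W(y)<2s$, and let $d=\lfloor\log W(y)\rfloor$. Then $1\le d\le\log(2s)\le s$. The function $2^x/x$ is convex, so $2^d/d\le2s/\log(2s)$. Consequently
$$s^{2W(y)}\le2^{4\cdot2^d\log s}\le2^{8sd}.$$
Since $K/2^m\le2^{-11s}$, Lemma~\ref{lem-tuples} bounds the expected number of buckets with this value of $d$ by $8K2^{-11sd}$. Therefore
$$\E\sum_{y:\,2\le W(y)<2s}s^{2W(y)}\le8K\sum_{d\ge1}2^{-3sd}\le16K2^{-3s}.$$
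This sum exceeds $2^{-s}K$ with probability at most $16\cdot2^{-2s}$. Together with \eqref{eq-max}, this proves the first assertion.

For the second assertion, split according to whether $\|W\|_\infty<2^s$, and use Lemma~\ref{lem-tuples} with $d=s$. As $K\le2^{s^2+s}$, the expectation is at most
$$2^s\cdot17\cdot2^{-2s}+8K2^{-11s^2}\le18\cdot2^{-s}.\qedhere$$
\end{proof}

\subsection{Putting the stages together}

Write $P$, $G$ and $M$ for the three maps in Definition~\ref{def-family}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\mu=100t/(\tau^2\delta)$, $K=\mu2^t$ and $w(x)=K\Pr[X=x]$. Then $w\le1/2$ and $\mu\le2^s$. We must show that $|(Lw)(z)-\mu|\le\tau\mu$ for all $z$.

Suppose that a bucket of $P$ has weight $V>1$. The sum of $w(x)w(x')$ over ordered pairs $x\ne x'$ in that bucket is at least $V^2-V/2>1/2$. The expected value of this sum over all buckets is at most $2K^22^{-4m}$. So $Pw\le1$ everywhere, except with probability $4K^22^{-4m}\le2^{-s}$. Fix such a $P$.

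By Lemma~\ref{lem-good}, $G$ is good for $Pw$ except with probability $17\cdot2^{-2s}\le2^{-s}$. Fix such a $G$ and put $W=GPw$.

Let $|\lambda|\le1$. From $\psi(x)\le x^2e^{|x|}/2$ we get
$$\psi(\lambda V)\le8\lambda^2V\quad\text{for }0\le V<2,\qquad
\psi(\lambda V)\le\lambda^2e^{2V}\le\lambda^2s^{2V}\quad\text{for }V\ge2.$$
By \eqref{eq-good}, $\sum_y\psi(\lambda W(y))\le9\lambda^2K$. Hence \eqref{eq-centered} gives $\E\,\Psi_\lambda\le9\lambda^2\mu$.

Take $\lambda=\tau\delta/72$. By Markov's inequality, both $\Psi_\lambda$ and $\Psi_{-\lambda}$ are at most $36\lambda^2\mu/\delta$, except with probability $\delta/2$. In that case \eqref{eq-centered} gives, for every $z$,
$$|(MW)(z)-\mu|\le\frac{t\ln2}{\lambda}+\frac{36\lambda\mu}{\delta}\le\frac{50t}{\tau\delta}+\frac{\tau\mu}2=\tau\mu.$$
The total failure probability is at most $2\cdot2^{-s}+\delta/2\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-load}]
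Let $s=\lceil\sqrt t\rceil+8$. Then $t\le2\cdot2^{\sqrt t}\le2^s/128$ and $t+2\le s^2$. Suppose first that $1\le\mu\le t$, and write $K=|S|$. We claim that, for every $0<\lambda\le\ln(t+2)$,
\begin{equation}\label{eq-load}
\E\|L\one_S\|_\infty\le\frac{t\ln2+\mu e^\lambda}{\lambda}+2.
\end{equation}

The map $P$ fails to be injective on $S$ with probability at most $K^22^{-4m}$. This event contributes at most $K^32^{-4m}\le1$ to the expectation. Fix a $P$ that is injective on $S$, and let $W=GP\one_S$. Note that $W$ takes integer values.

If $G$ is good for $P\one_S$, then \eqref{eq-good} and $e^\lambda\le s^2$ give
$$\sum_y\big(e^{\lambda W(y)}-1\big)\le K(e^\lambda-1)+2^{-s}K\le Ke^\lambda.$$
By Lemma~\ref{lem-merge} and \eqref{eq-point}, the expected load over $M$ is at most the first term of \eqref{eq-load}.

If $G$ is not good, apply the same two facts with $1/\|W\|_\infty$ in place of $\lambda$. Since $e^x-1\le2x$ on $[0,1]$, the expected load over $M$ is at most $t\|W\|_\infty+2\mu\le3t\|W\|_\infty$. By Lemma~\ref{lem-good}, this case contributes at most $54t2^{-s}\le1$. This proves \eqref{eq-load}.

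Taking $e^\lambda=2+t/\mu$ gives the first assertion for $\mu\le t$. For $\mu>t$, cover $S$ by $\lceil\mu/t\rceil$ subsets of size $t2^t$ and add their maximum loads. For $\mu=1$ and large $t$, take $e^\lambda=t/\ln t$. Then \eqref{eq-load} is $(1+o(1))t\ln2/\ln t$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lowerhalf}]
Let $\mu=2^k$, $K=2^{t+k}$ and $w(x)=K\Pr[X=x]\le1$, and put $W=P_{t+k}w$. By $1$-universality,
$$\E\sum_yW(y)^2\le K+2K^22^{-t-k}=3K.$$
Take $\lambda=\tau\delta/3$. We have $\psi(x)\le x^2/2$ for $x\le0$, so \eqref{eq-centered} gives $\E\,\Psi_{-\lambda}\le3\lambda^2\mu/2$, the expectation being over both maps. With probability at least $1-\delta$, every $z$ therefore satisfies
$$\mu-(M_kW)(z)\le\frac{t\ln2}{\lambda}+\frac{3\lambda\mu}{2\delta}\le\tau\mu.\qedhere$$
\end{proof}

\section{Proof of Lemma~\ref{lem-transfer} using the second moment method}\label{sec-transfer}

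Let $G:\F_q^n\to\F_q^{m+r+j}$ be $r$-universal. Let $p$ be the probability that it is bad, and assume $p>0$. We use $G$ to build a spread-out distribution on $\cB$, and then show that a uniformly random map is likely to kill a member of its support.

For each bad map, fix one member of $\cB$ in its kernel. Let $\nu$ be the distribution of this member when $G$ is conditioned on being bad. If the chosen member contains a subspace $V$, then so does $\ker G$. Hence every $V$ of dimension at most $r$ satisfies
\begin{equation}\label{eq-spread}
\Pr_{U\sim\nu}[V\subset U]\le\frac2p\,q^{-(m+r+j)\dim V}.
\end{equation}

Let $R:\F_q^n\to\F_q^m$ be a uniformly random linear map, and define
$$Y=\sum_{U\in\cB}\nu(U)\,q^{m\dim U}\,\one_{U\subset\ker R}.$$
Then $\E Y=1$, and $R$ is bad whenever $Y>0$. Both $U$ and $U'$ lie in $\ker R$ with probability $q^{-m\dim(U+U')}$. Therefore
$$\E Y^2=\E_{U,U'\sim\nu}\,q^{m\dim(U\cap U')},$$
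where $U$ and $U'$ are independent.

Fix $U$. It has at most $q^{ri}$ subspaces of dimension $i$. Summing over the possible values $V$ of $U\cap U'$ and using \eqref{eq-spread},
$$\E_{U'\sim\nu}\,q^{m\dim(U\cap U')}
\le1+\frac2p\sum_{i\ge1}q^{ri}\,q^{mi}\,q^{-(m+r+j)i}
\le1+\frac{4q^{-j}}p.$$
By the Cauchy--Schwarz inequality,
$$\frac12\ge\Pr[Y>0]\ge\frac{(\E Y)^2}{\E Y^2}\ge\frac1{1+4q^{-j}/p}.$$
This gives $p\le4q^{-j}$. \qed

\section{Proof of Theorems~\ref{thm-toeplitz} and \ref{thm-blackbox}}\label{sec-lower}

\subsection{Structured matrices}

Assume $\kappa\ge1$, since otherwise there is nothing to prove. Let $D=t+\kappa r$, so that $D+\kappa\le2t\le n$. We first show that each map of small displacement rank kills a short progression, and then build a small set containing a shift of every such progression.

\begin{claim}\label{cla-line}
If $L$ has displacement rank at most $r$, then there is a nonzero polynomial $d$ of degree less than $D$ such that $L(cd)=0$ for all $c$ of degree less than $\kappa$.
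\end{claim}
\begin{proof}
Choose $Z$ so that $E(x)=L(Tx)-Z(L(x))$ has rank at most $r$. Impose the conditions $L(d)=0$ and $E(T^id)=0$ for $0\le i\le\kappa-2$. These amount to at most $t+(\kappa-1)r<D$ linear equations, so they have a nonzero solution. By induction on $i$, this solution satisfies $L(T^id)=0$ for all $i<\kappa$.
\end{proof}

\begin{claim}\label{cla-kakeya}
There are a set $S\subset\F_2^n$ of size at most $2^t$ and, for each $d$ of degree less than $D$, a point $x_d$, such that $x_d+cd\in S$ for all nonzero $c$ of degree less than $\kappa$.
\end{claim}
\begin{proof}
Let $g=\lfloor\log t\rfloor$, and let $Q$ be the product of all irreducible polynomials of degree $g$. Their number $I$ satisfies the standard bounds $2^g/(2g)\le I\le2^g/g$. Hence $\deg Q\le t$ and $I\ge t/(4\log t)\ge\kappa(r+3)$.

Put $x_d=d^2\bmod Q$, and let $S$ consist of all the points $x_d+cd$ in the statement. They have degree less than $D+\kappa$.

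Fix $c\neq0$. At least $I-\kappa$ of the irreducible factors $\pi$ of $Q$ do not divide $c$. For each of these, the map $d\mapsto d^2+cd$ on the field $\F_2[T]/(\pi)$ is additive with kernel $\{0,c\}$. So $x_d+cd$ lies in a fixed half of the residues modulo $\pi$. By the Chinese remainder theorem, $x_d+cd$ takes at most $2^{D+\kappa-(I-\kappa)}$ values as $d$ varies. Summing over $c$,
$$|S|\le2^{D+3\kappa-I}=2^{t+\kappa(r+3)-I}\le2^t.\qedhere$$
\end{proof}

Add arbitrary points to $S$ until it has size $2^t$. Given $L$, take $d$ from Claim~\ref{cla-line}. The $2^\kappa-1$ points $x_d+cd$ are distinct, lie in $S$, and are all mapped to $L(x_d)$. This proves Theorem~\ref{thm-toeplitz}. \qed

\subsection{Limited independence}

Let $m=t+k$ and let $S=\{e_1,\dots,e_N\}$ be the standard basis of $\F_2^N$. Choose a uniformly random set $A\subset[N]$ of size $\ell$. Let $V_A$ be the space of even-weight vectors supported on $A$, and let $G$ be a uniformly random linear map into $\F_2^m$ that vanishes on $V_A$. The $\ell$ points $e_i$ with $i\in A$ always share a bucket. It remains to check that $G$ is $r$-universal.

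Let $U$ have dimension at most $r$, and put $d_A=\dim(U\cap V_A)$. Then
$$\Pr[U\subset\ker G]=2^{-m\dim U}\,\E_A2^{md_A},$$
so we need $\E_A2^{md_A}\le2$.

Choose a set $I$ of $\dim U$ coordinates and a basis $(v_i)_{i\in I}$ of $U$ such that $v_i$ agrees with $e_i$ on $I$. Let $J=A\cap I$. The space $U\cap V_A$ lies in the span of the $v_i$ with $i\in J$, so $d_A\le|J|$.

If $d_A=|J|>0$, then $v_{\min J}\in V_A$. This vector then has even weight, so its support contains a coordinate outside $I$. The first such coordinate is determined by $J$ and must belong to $A$.

Put $\theta=\ell/N$. Any $i$ given coordinates all lie in $A$ with probability at most $\theta^i$. Therefore
\begin{align*}
\E_A2^{md_A}&\le1+\sum_{\emptyset\ne J\subset I}\Big(\theta^{|J|}2^{m(|J|-1)}+\theta^{|J|+1}2^{m|J|}\Big)\\
&\le1+2\theta\,(1+\ell2^k)^r\le1+\frac{(2\ell\,2^k)^{r+1}}N\le2,
\end{align*}
where the last step uses $(r+1)(k+\log\ell+1)\le t$. This proves Theorem~\ref{thm-blackbox}. \qed

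\end{document}
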